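\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\newtheorem*{quotedtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\inv}{^{-1}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\gj}{\mathcal J}
\newcommand{\gh}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}

\title{Counting Complete Mappings of Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

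\begin{document}

\maketitle

\begin{abstract}
A permutation $\alpha$ of a semigroup is a complete mapping if $x\mapsto x\cdot x\alpha$ is again a permutation. Ara\'ujo, Bentz, Cameron, Hendrey and Kinyon reduced the existence problem for finite semigroups to Rees $0$-matrix semigroups, and solved it when the maximal subgroup has a complete mapping, when an index set has even size, and when the sandwich matrix has no zeros.

We determine the number of complete mappings of every finite semigroup, up to a factor $\exp(O(|J|^{1-c}))$ for each $\gj$-class $J$, where $c>0$ is an absolute constant. Nothing is assumed about the maximal subgroups, the index sets or the sandwich matrices. For large $\gj$-classes we may also prescribe how many elements of each $\mathcal L$-class are sent to each $\mathcal R$-class. The only obstruction, beyond the obvious ones, is a single equation in the abelianization of the maximal subgroup. We deduce estimates for full transformation monoids and full linear monoids. We also prove that the multiplication table of a finite semigroup can be partitioned into transversals if and only if the semigroup is simple and has a complete mapping, which solves a problem of the same authors.
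\end{abstract}

\section{Introduction}

A permutation $\alpha$ of a semigroup $S$ is called a \emph{complete mapping} if the map $\theta\colon x\mapsto x\cdot x\alpha$ is also a permutation of $S$. Maps are written on the right, all semigroups are finite, and logarithms are natural. Complete mappings correspond to \emph{transversals} of the Cayley table, that is, to sets of cells which use each row, column and symbol once. We write $\cm(S)$ for their number.

Our starting point is the paper of Ara\'ujo, Bentz, Cameron, Hendrey and Kinyon~\cite{ABCHK}, which gives criteria for $\cm(S)$ to be positive. We prove the following.
\begin{enumerate}\itemsep0pt
\item There is a formula for $\cm(S)$, valid for every finite semigroup, with a power-saving error in the exponent. Its main term vanishes exactly when $\cm(S)$ does (Theorem~\ref{t:main}).
\item For a large Rees $0$-matrix semigroup, we determine all the ways in which a complete mapping can distribute the $\mathcal L$-classes among the $\mathcal R$-classes, and we count the complete mappings for each of them (Theorem~\ref{t:profile}).
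\item The main term is given by a maximum entropy problem on the non-zero positions of the sandwich matrix, unless both index sets and the derived subgroup are bounded (Theorem~\ref{t:entropy}). This gives explicit estimates for full transformation and full linear monoids (Corollary~\ref{c:monoids}).
\item The Cayley table of $S$ is a disjoint union of transversals if and only if $S$ is simple and has a complete mapping (Theorem~\ref{t:resolution}). This solves \cite[Problem~15.4]{ABCHK}.
\end{enumerate}

We now fix notation for the whole paper. Let $G$ be a group and let $P=(p_{\lambda j})$ be a $\Lambda\times I$ matrix over $G\cup\{0\}$ with a non-zero entry in each row and column. The Rees $0$-matrix semigroup $S=\mathcal M^0(G,I,\Lambda,P)$ consists of $J=I\times G\times\Lambda$ and a zero. The product $(i,g,\lambda)(j,h,\mu)$ is $(i,gp_{\lambda j}h,\mu)$ if $p_{\lambda j}\ne0$, and is zero otherwise. Put
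\[
m=|I|,\qquad n=|\Lambda|,\qquad q=|G|,\qquad N=|J|=mnq,\qquad s=q\min(m,n).
\]
The $\mathcal L$-classes in $J$ are the sets $L_\lambda=I\times G\times\{\lambda\}$, the $\mathcal R$-classes are the sets $R_j=\{j\}\times G\times\Lambda$, and the $\gh$-classes are their intersections. Thus $s$ is the smaller of $|L_\lambda|$ and $|R_j|$.

We write $G\ab=G/G'$ additively, denote the image of $g$ by $\bar g$, and put $\omega=\sum_{g\in G}\bar g$. Inversion permutes $G$, so $2\omega=0$.

A \emph{profile} is a non-negative integer $\Lambda\times I$ matrix $w$, with row sums $mq$ and column sums $nq$, which vanishes wherever $P$ does. It is \emph{admissible} if
\begin{equation}\label{e:admissible}
\phi(w):=\sum_{p_{\lambda j}\ne0}w_{\lambda j}\,\bar p_{\lambda j}=mn\,\omega .
\end{equation}
A permutation $\alpha$ of $J$ \emph{has profile $w$} if $|L_\lambda\alpha\cap R_j|=w_{\lambda j}$ for all $\lambda$ and $j$. So $\alpha$ has a profile exactly when no product $x\cdot x\alpha$ is zero. The number of permutations with profile $w$ is
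\[
A(w)=\frac{(mq)!^{\,n}\,(nq)!^{\,m}}{\prod_{\lambda,j}w_{\lambda j}!}.
\]
Let $A(S)$ be the sum of $A(w)$ over all admissible profiles. Complete mappings of $S$ fix zero, and we regard them as permutations of $J$.

\begin{theorem}\label{t:profile}
There are absolute constants $c>0$ and $N_0$ with the following property. Let $S=\mathcal M^0(G,I,\Lambda,P)$ with $N\ge N_0$, and let $w$ be a profile. Then $S$ has a complete mapping with profile $w$ if and only if $w$ is admissible. In that case, the number of such complete mappings is
\[
A(w)\left(\frac{s!}{s^s}\right)^{N/s}\exp\bigl(O(N^{1-c})\bigr).
\]
\end{theorem}

All implied constants are absolute. For a $\gj$-class $J$ of an arbitrary semigroup, the \emph{principal factor} $J^0$ is the set $J\cup\{0\}$, in which every product falling outside $J$ is declared to be zero. A non-regular semigroup has no complete mapping, and the principal factors of a regular semigroup are Rees $0$-matrix semigroups \cite[Theorems~2.1 and~4.1]{ABCHK}. The next theorem therefore covers all finite semigroups.

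\begin{theorem}\label{t:main}
Let $S$ be a finite regular semigroup. For each $\gj$-class $J$, let $s_J$ be the smaller of the sizes of an $\mathcal L$-class and an $\mathcal R$-class in $J$. Then
\[
\cm(S)=\prod_J A(J^0)\left(\frac{s_J!}{s_J^{\,s_J}}\right)^{|J|/s_J}\exp\bigl(O(|J|^{1-c})\bigr).
\]
\end{theorem}

For $m=n=1$, equation~\eqref{e:admissible} says that $\omega=0$. Hall and Paige~\cite{HP} showed that this holds precisely when the Sylow $2$-subgroups of $G$ are trivial or non-cyclic. Their conjecture that $G$ then has a complete mapping was proved by Wilcox, Evans and Bray \cite{Wilcox,Evans,BCCSZ}. Eberhard, Manners and Mrazovi\'c~\cite{EMM} showed that such a group has $(e^{-1/2}+o(1))|G\ab|\,q!^2/q^q$ complete mappings; for groups this is sharper than Theorem~\ref{t:main}. Existence theorems for subsets of groups were proved by M\"uyesser and Pokrovskiy~\cite{MP} for random subsets, and by Lu, Wang and Zhang~\cite{LWZ} for dense ones.

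For Rees $0$-matrix semigroups, existence is decided in \cite{ABCHK} when $P$ has no zeros (Theorem~5.1), when $G$ has a complete mapping (Theorem~6.2), and when $mn$ is even (Theorem~7.5). The asymptotic enumeration in that paper concerns the case where $G$ is trivial and $P$ is an identity matrix. There the complete mappings correspond to Latin squares, and their number is $((1+o(1))n/e^2)^{n^2}$ \cite[Propositions~6.5 and~6.6]{ABCHK}. Theorem~\ref{t:main} extends this estimate to all $G$ and $P$, and makes each of the existence theorems quantitative. We do not obtain $\cm(S)$ within a factor $1+o(1)$, and our value of $c$ is very small.

Section~\ref{s:first} restates the problem in terms of random labellings. Section~\ref{s:balanced} shows that only the group coordinates of the products need to be controlled, and settles the existence question. Section~\ref{s:upper} proves the upper bound. The lower bound is proved in Section~\ref{s:small} when $G$ is small compared with $S$, and in Section~\ref{s:large} otherwise. Section~\ref{s:monoids} evaluates the main term, Section~\ref{s:resolution} treats resolutions, and Section~\ref{s:problems} lists some problems.

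The main external tools are the permanent inequalities of Egorychev and Falikman \cite{Egorychev,Falikman}, Schrijver~\cite{Schrijver}, and Carlen, Lieb and Loss~\cite{CLL}, together with M.~Hall's theorem on abelian groups~\cite{MHall} and the theorem of M\"uyesser and Pokrovskiy. Each is stated before it is used.

\section{First steps}\label{s:first}

The first lemma is the counting form of \cite[Theorem~4.4]{ABCHK}.

\begin{lemma}\label{l:product}
A complete mapping of a finite semigroup $S$ maps each $\gj$-class to itself, and $\cm(S)=\prod_J\cm(J^0)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a complete mapping and let $K$ be an ideal. Then $K\theta\subseteq K$, so $K\theta=K$. If $x\alpha\in K$, then $x\theta\in K$ and hence $x\in K$. Thus $K\alpha=K$ as well. Each $\gj$-class is an ideal or a difference of two ideals, so it is preserved by $\alpha$ and $\theta$. A complete mapping of $S$ therefore amounts to a choice, for each $J$, of a permutation $\alpha$ of $J$ such that $x\mapsto x\cdot x\alpha$ permutes $J$. As $\{0\}$ is an ideal of $J^0$, these permutations correspond to the complete mappings of $J^0$.
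\end{proof}

From now on $S=\mathcal M^0(G,I,\Lambda,P)$, unless we say otherwise. Passing to the opposite semigroup and inverting $\alpha$ interchanges $I$ and $\Lambda$ and transposes profiles. We may therefore assume that
\[
m\ge n,\qquad\text{so that}\qquad s=nq\quad\text{and}\quad N/s=m .
\]

Fix a profile $w$. Take a set $\T$ of $N$ \emph{tokens}, of which $w_{\lambda j}$ have \emph{type} $(\lambda,j)$. Write $(\lambda_t,j_t)$ for the type of $t$, and $p_t\in G$ for the corresponding entry of $P$. Put
\[
\T_\lambda=\{t:\lambda_t=\lambda\},\qquad \T^j=\{t:j_t=j\}.
\]
A \emph{left labelling} is a bijection $t\mapsto x_t$ from $\T$ to $J$ which takes each $\T_\lambda$ to $L_\lambda$. A \emph{right labelling} is a bijection $t\mapsto y_t$ which takes each $\T^j$ to $R_j$. We always write
\[
x_t=(i_t,g_t,\lambda_t),\qquad y_t=(j_t,h_t,\mu_t),\qquad\text{so that}\qquad x_ty_t=(i_t,g_tp_th_t,\mu_t).
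\]
The pair $(x,y)$ is \emph{complete} if the products $x_ty_t$ are distinct. It is \emph{balanced} if each element of $G$ occurs $mn$ times among the $g_tp_th_t$. Complete pairs are balanced.

Let $\rho(w)$ and $\beta(w)$ be the probabilities that a uniformly random pair is complete and balanced, respectively. Each permutation with profile $w$ arises as $x_t\mapsto y_t$ from exactly $\prod w_{\lambda j}!$ pairs. Hence the number of complete mappings with profile $w$ is $A(w)\rho(w)$.

For every pair of labellings we have
\begin{equation}\label{e:sum}
\sum_t(\bar g_t+\bar p_t+\bar h_t)=mn\,\omega+\phi(w)+mn\,\omega=\phi(w).
\end{equation}
For a balanced pair the left side is $mn\,\omega$. This proves the easy direction of Theorem~\ref{t:profile}.

\begin{lemma}\label{l:necessary}
The profile of a complete mapping is admissible.\qed
\end{lemma}

\section{Balanced labellings}\label{s:balanced}

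\subsection{From balanced to complete}

Once the group coordinates of a balanced pair are given, the indices $\mu_t$ and $i_t$ can be supplied by two successive edge-colourings. The argument is in the spirit of Hilton's reconstruction of Latin squares from their amalgamations~\cite{Hilton}; edge-colourings also supply indices in \cite[Sections~6 and~7]{ABCHK}. We need to count the colourings.

\begin{quotedtheorem}[Egorychev \cite{Egorychev}, Falikman \cite{Falikman}; Schrijver \cite{Schrijver}]
A doubly stochastic matrix of order $v$ has permanent at least $v!/v^v$. A non-negative integer matrix of order $v$ with all row and column sums $r$ has permanent at least $((r-1)^{r-1}/r^{r-2})^v$.
\end{quotedtheorem}

\begin{lemma}\label{l:colour}
Consider a $d$-regular bipartite multigraph with $v$ vertices on each side. At each left vertex independently, assign $d$ given colours to the $d$ edges by a uniformly random bijection. Then every right vertex sees all $d$ colours with probability at least
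\[
\max\{(d!/d^d)^v,\ (v!/v^v)^d\}.
\]
\end{lemma}

\begin{proof}
Remove perfect matchings one at a time, and multiply the bounds above over the degrees $r=d,\dots,1$. The number of proper $d$-edge-colourings is then at least $d!^v(v!/v^v)^d$, and also at least $(d!^2/d^d)^v$. There are $d!^v$ assignments in all.
\end{proof}

\begin{prop}\label{p:detach}
Fix the group coordinates $g_t,h_t$ of a balanced pair. Among the pairs with these group coordinates, the proportion which are complete is at least each of
\[
\left(\frac{(mn)!}{(mn)^{mn}}\right)^{q}\qquad\text{and}\qquad (N+1)^{-s}\left(\frac{s!}{s^s}\right)^{m}.
\]
In particular, $\rho(w)$ is at least $\beta(w)$ times either quantity.
\end{prop}

\begin{proof}
Put $k_t=g_tp_th_t$, and choose a random pair with the given group coordinates. On each set $\{t:j_t=j,\ h_t=h\}$, the map $t\mapsto\mu_t$ is a uniformly random bijection onto $\Lambda$. On each set $\{t:\lambda_t=\lambda,\ g_t=g\}$, the map $t\mapsto i_t$ is a uniformly random bijection onto $I$. All these bijections are independent.

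Let $E$ be the event that $(k_t,\mu_t)$ takes each value in $G\times\Lambda$ exactly $m$ times. Independently of the labels, split each set $\{t:k_t=k\}$ at random into $m$ numbered parts of size $n$. Let $E'$ be the event that $\mu_t$ takes all $n$ values on each part. Then $E'\subseteq E$.

Regard the tokens as edges joining the sets $\{t:j_t=j,\ h_t=h\}$ to the parts. Lemma~\ref{l:colour} gives $\PP(E')\ge(n!/n^n)^{mq}$. On the other hand, if $E$ holds, then for each $k$ exactly $m!^n$ of the $(mn)!/n!^m$ splittings have the required property. Dividing, we obtain
\[
\PP(E)\ge\gamma^q,\qquad\text{where}\quad\gamma=\frac{(mn)!}{m!^{\,n}\,n^{mn}}.
\]
The number $\gamma$ is the largest of at most $(mn+1)^n$ multinomial probabilities with sum $1$. Hence $\gamma^q\ge(N+1)^{-s}$.

Now fix the $\mu_t$ so that $E$ holds. Regard $t$ as an edge from $(\lambda_t,g_t)$ to $(k_t,\mu_t)$, with colour $i_t$. This multigraph is $m$-regular with $s$ vertices on each side. If the colouring is proper, the triples $(i_t,k_t,\mu_t)$ are distinct. By Lemma~\ref{l:colour}, this has probability at least $(m!/m^m)^{nq}$, and also at least $(s!/s^s)^m$. Multiplication by $\gamma^q$ gives the two bounds.
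\end{proof}

\subsection{Existence}

Theorem~\ref{t:main} has no size restriction, so we need an existence criterion which also covers small semigroups.

\begin{quotedtheorem}[M. Hall \cite{MHall}]
Let $b_1,\dots,b_q$ be elements, with sum zero, of an abelian group of order $q$. Then the group can be listed as $g_1,\dots,g_q$ so that the elements $g_t+b_t$ are distinct.
\end{quotedtheorem}

\begin{prop}\label{p:abelian}
If $G$ is abelian, then every admissible profile is the profile of a complete mapping.
\end{prop}

\begin{proof}
Write $G$ additively. Take any right labelling, and put $b_t=p_t+h_t$. Cut each $\T_\lambda$ into $m$ sets of size $q$, and call the resulting sets $B_1,\dots,B_{mn}$. Let $\sigma_r$ be the sum of the $b_t$ over $B_1\cup\dots\cup B_r$. Then $\sigma_0=0$ and $\sigma_{mn}=\phi(w)+mn\,\omega=0$.

Choose $t_r\in B_r$ and subtract $\sigma_r-\sigma_{r-1}$ from $b_{t_r}$. This gives a family $(b'_t)_{t\in B_r}$ with sum zero. By Hall's theorem there is a bijection $t\mapsto g_t$ from $B_r$ to $G$ for which the $g_t+b'_t$ are distinct. After adding a constant to the $g_t$, we may suppose that $g_{t_r}+b'_{t_r}=\sigma_{r-1}$. Then the values $g_t+b_t$, for $t\in B_r$, list $G$ with $\sigma_{r-1}$ replaced by $\sigma_r$.

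These replacements cancel when all $r$ are taken together. Each $g\in G$ has been used $m$ times in each $\T_\lambda$, so we have the group coordinates of a balanced pair. Now apply Proposition~\ref{p:detach}.
\end{proof}

By a \emph{weighting} we mean a non-negative integer $\Lambda\times I$ matrix, with row sums $m$ and column sums $n$, which vanishes wherever $P$ does. These are the integral balanced support weightings of~\cite{ABCHK}.

\begin{theorem}\label{t:existence}
The following are equivalent:
\begin{itemize}\itemsep0pt
\item[(a)] $S$ has a complete mapping;
\item[(b)] $S$ has an admissible profile;
\item[(c)] a weighting exists and, if $mn\,\omega\ne0$, there are weightings $u,v$ such that $\phi(u)-\phi(v)$ has even order.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{l:necessary} gives (a)$\Rightarrow$(b).

Let $w$ be admissible. View $w$ as a bipartite multigraph, split its vertices into vertices of degree $q$, and decompose the result into $q$ perfect matchings. This writes $w$ as a sum of weightings $u_1,\dots,u_q$. Since $q\phi(u_1)=0$, we have $mn\,\omega=\sum_r(\phi(u_r)-\phi(u_1))$. If the left side is non-zero, it has order $2$, so some summand has even order. Thus (b)$\Rightarrow$(c).

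Assume (c). If $mn\,\omega=0$, then either $mn$ is even or, by the Hall--Paige theorem, $G$ has a complete mapping. In these cases a weighting suffices for (a), by \cite[Theorems~6.2 and~7.5]{ABCHK}.

Otherwise $mn$ is odd, and $G$ has a normal subgroup of odd order whose quotient $C$ is a non-trivial cyclic $2$-group \cite[Lemma~5.3]{ABCHK}. The image $d$ of $\phi(u)-\phi(v)$ in $C$ is non-zero. Choose $0<r<|C|$ so that $rd$ is the involution of $C$, which is also the sum of all elements of $C$. Then $ru+(|C|-r)v$ is an admissible profile for the quotient semigroup over $C$. That semigroup has a complete mapping by Proposition~\ref{p:abelian}. Complete mappings lift through a normal subgroup which has a complete mapping \cite[Lemma~6.3]{ABCHK}, so (a) holds.
\end{proof}

\section{The upper bound}\label{s:upper}

The next lemma is a quantitative form of the entropy bound of Luria~\cite{Luria}; see also Glebov and Luria~\cite{GL}. It will be used again in Section~\ref{s:large}.

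\begin{lemma}\label{l:entropy}
Let $r\in\{3,4\}$. Suppose that an $r$-partite $r$-uniform hypergraph has parts of size $v$ and at most $vD$ edges, and that any two vertices lie in at most $\delta D$ common edges. Then it has at most
\[
\exp\bigl(v(\log D-r+1+O(\delta^{1/(r-1)}))\bigr)
\]
perfect matchings.
\end{lemma}

\begin{proof}
We may assume that a perfect matching exists; let $M$ be a uniformly random one. Give the vertices $u$ of the first part independent uniform times $\tau_u\in[0,1]$, and reveal their edges in $M$ in decreasing order of time. Let $a_u$ count the edges through $u$ which avoid all edges revealed earlier. By the chain rule, the entropy of $M$ is at most $\sum_u\EE\log a_u$.

Condition on $M$ and on $\tau_u=\tau$. An edge through $u$ which meets $r$ different edges of $M$ is counted by $a_u$ with probability $\tau^{r-1}$. Any other edge contains two vertices of some edge of $M$, and the whole hypergraph has at most $6v\delta D$ such edges. Jensen's inequality, applied to the other times and to the average over $u$, bounds the entropy by
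\[
v\int_0^1\log(D\tau^{r-1}+6\delta D)\,d\tau
\le v\Bigl(\log D-r+1+\int_0^\infty\log(1+6\delta\tau^{1-r})\,d\tau\Bigr).
\]
The last integral is a constant multiple of $\delta^{1/(r-1)}$.
\end{proof}

For bounded $s$ this lemma does not give the right exponential rate, and we use the following inequality instead.

\begin{quotedtheorem}[Carlen, Lieb and Loss {\cite[Theorem~1.1]{CLL}}]
If the rows of an $s\times s$ matrix $F$ have Euclidean norm $1$, then $|\per F|\le s!/s^{s/2}$.
\end{quotedtheorem}

\begin{prop}\label{p:upper}
Every profile $w$ satisfies $\rho(w)\le(s!/s^s)^m\exp(O(N^{11/12}))$.
\end{prop}

\begin{proof}
Suppose first that $s\ge N^{1/4}$. Form the hypergraph whose parts are $\T$ and three copies of $J$, with an edge $(t,a,b,ab)$ for all $t\in\T$, $a\in L_{\lambda_t}$ and $b\in R_{j_t}$. Its perfect matchings are the complete pairs, and it has $N\cdot Nq$ edges. Prescribing
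\[
(t,a),\quad(t,b),\quad(t,ab),\quad(a,b),\quad(a,ab),\quad(b,ab)
\]
leaves at most $nq$, $mq$, $q$, $nq$, $mq$, $nq$ edges, respectively. So Lemma~\ref{l:entropy} applies with $D=Nq$ and $\delta=1/s$. There are $(mq)!^n(nq)!^m\ge(Nq/e^2)^N$ pairs of labellings, whence
\[
\rho(w)\le\exp(-N+O(Ns^{-1/3})).
\]
This suffices, because $e^{-N}\le(s!/s^s)^m$.

Now suppose that $s<N^{1/4}$. A complete pair $(x,y)$ determines the permutation $\theta\colon x_t\mapsto x_ty_t$, which preserves every $R_i$. Say that a pair $((i,g,\lambda),(i,k,\mu))$ in $R_i\times R_i$ has \emph{kind} $(\lambda,g\inv k,\mu)$, and that a pair $(t,(j,h,\mu))$ in $\T^j\times R_j$ has kind $(\lambda_t,p_th,\mu)$. There are $ns$ kinds, and $(x_t,x_t\theta)$ has the same kind as $(t,y_t)$.

We bound the number of complete pairs in which each kind $\kappa$ occurs a prescribed number $\nu_\kappa$ of times. For each $\lambda$, the $\nu_\kappa$ for which $\kappa$ begins with $\lambda$ must add up to $mq$. Put $f_\kappa=(\nu_\kappa/mq)^{1/2}$. On each of the sets $R_i\times R_i$ and $\T^j\times R_j$, form the matrix with entry $f_\kappa$ at the pairs of kind $\kappa$. These are $s\times s$ matrices with unit rows.

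Every possible $\theta$ contributes $\prod_\kappa f_\kappa^{\nu_\kappa}$ to the product of the permanents of the first $m$ matrices. Every possible $y$ contributes the same amount to the product for the other $m$. Thus there are at most $(s!/s^{s/2})^m\prod_\kappa f_\kappa^{-\nu_\kappa}$ choices for each of $\theta$ and $y$, where $0^0=1$. Given both, there are at most $\prod_\kappa\nu_\kappa!$ choices for $x$. Dividing by $(mq)!^n s!^m$ and summing over $\nu$ gives
\[
\rho(w)\le\left(\frac{s!}{s^s}\right)^m\frac{(mq)^N}{(mq)!^{\,n}}\sum_\nu\prod_\kappa\frac{\nu_\kappa!}{\nu_\kappa^{\nu_\kappa}}.
\]
The middle factor is at most $e^N$. The sum has at most $(N+1)^{ns}$ terms, each at most $e^{-N}(e\sqrt N)^{ns}$. Since $ns\le s^2<\sqrt N$, the result follows.
\end{proof}

\section[Rees 0-matrix semigroups over small groups]{Rees $0$-matrix semigroups over small groups}\label{s:small}

When $G$ is small, a random pair of labellings is almost balanced, and a few exchanges of labels will balance it. We record multiplicities in the free abelian group with basis $\{[g]:g\in G\}$. Call the elements $\pm([ab]+[1]-[a]-[b])$, for $a,b\in G$, \emph{elementary}.

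\begin{lemma}\label{l:lattice}
Let $\delta=\sum_g\delta_g[g]$, where $\sum_g\delta_g=0$ and $\sum_g\delta_g\bar g=0$. Then $\delta$ is a sum of at most $\sum_g|\delta_g|+4q$ elementary elements.
\end{lemma}

\begin{proof}
Put $\langle g\rangle=[g]-[1]$, so that the elementary elements are $\pm(\langle ab\rangle-\langle a\rangle-\langle b\rangle)$. Write $\delta=\sum_{i=1}^r(\langle a_i\rangle-\langle b_i\rangle)$, where $2r=\sum_g|\delta_g|$. Subtracting at most $2r$ elementary elements leaves $\langle a\rangle-\langle b\rangle$, with $a=a_1\cdots a_r$ and $b=b_1\cdots b_r$.

By hypothesis $ab\inv\in G'$. A shortest expression for $ab\inv$ as a product of commutators has distinct partial products, so it has fewer than $q$ factors. It is therefore enough to write $\langle uvu\inv v\inv g\rangle-\langle g\rangle$ as a sum of four elementary elements. Putting $g=vuz$, this element is $\langle uvz\rangle-\langle vuz\rangle$. Each of its two terms differs from $\langle u\rangle+\langle v\rangle+\langle z\rangle$ by two elementary elements.
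\end{proof}

We use Hoeffding's inequality in the following form \cite[Theorems~2 and~4]{Hoeffding}. Suppose that independent samples, of total size at most $v$, are each drawn without replacement. Then the total number of marked elements drawn differs from its mean by more than $\xi$ with probability at most $2e^{-2\xi^2/v}$.

\begin{prop}\label{p:small}
If $N$ is sufficiently large, $q\le N^{1/20}$ and $w$ is admissible, then
\[
\rho(w)\ge(s!/s^s)^m\exp(-O(N^{9/10})).
\]
\end{prop}

\begin{proof}
Note that $m\ge(N/q)^{1/2}\ge N^{19/40}$. Take a random pair $(x,y)$, and put $u_t=p_th_t$ and $\xi=\sqrt{mq}\log N$. Apply Hoeffding's inequality first to $y$, and then to $x$ with $y$ fixed. With probability at least $1/2$, for all $\lambda$, $g$ and $u$, the number of $t\in\T_\lambda$ with $u_t=u$ is within $\xi$ of $m$, and
\begin{equation}\label{e:typical}
\Bigl|\,|\{t\in\T_\lambda:(g_t,u_t)=(g,u)\}|-\frac mq\Bigr|\le2\xi\le\frac m{2q}.
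\end{equation}

Fix such a pair, and let $\delta_k=mn-|\{t:g_tu_t=k\}|$. Then $|\delta_k|\le2nq\xi$ and $\sum_k\delta_k=0$. Also $\sum_k\delta_k\bar k=0$, by \eqref{e:admissible} and \eqref{e:sum}. Lemma~\ref{l:lattice} writes $\sum_k\delta_k[k]$ as a sum of at most
\[
2nq^2\xi+4q\le6nq^{5/2}m^{1/2}\log N\le\min\Bigl\{\frac{mn}{2q},\,N^{0.85}\Bigr\}
\]
non-zero elementary elements.

Let $a,b\ne1$, and suppose that two tokens in the same $\T_\lambda$ have $(g_t,u_t)$ equal to $(a,1)$ and $(1,b)$. Exchanging their left labels replaces the products $a,b$ by $1,ab$. Starting from $(a,b)$ and $(1,1)$ has the opposite effect. So each elementary element is realized by one exchange. By \eqref{e:typical}, any $\lceil m/2q\rceil$ such exchanges can be performed on disjoint tokens in each $\T_\lambda$. Hence at most $N^{0.85}$ exchanges make our pair balanced.

A given balanced pair is reached in this way from at most $N^{2N^{0.85}}$ pairs. Therefore $\beta(w)\ge\frac12N^{-2N^{0.85}}$. Since $s\le(Nq)^{1/2}\le N^{21/40}$, the second bound in Proposition~\ref{p:detach} finishes the proof.
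\end{proof}

\section[Rees 0-matrix semigroups over large groups]{Rees $0$-matrix semigroups over large groups}\label{s:large}

In this section $q$ is sufficiently large. We count approximate solutions, and correct them using tokens set aside in advance. Keevash used this general plan to count designs~\cite{Keevash}. Put
\[
\epsilon=10^{-106},\qquad a=\lceil q^{1-\epsilon}\rceil,\qquad \ell=\lfloor q^{2/3}\rfloor .
\]
An event holds \emph{with overwhelming probability} if its probability of failure tends to zero faster than any power of $q$, uniformly in all the other data.

We use two forms of the bounded differences inequality~\cite{McDiarmid}. Let $f$ be a function of $v$ independent random variables, or of at most three independent uniformly random permutations of a $v$-set. Suppose that altering one variable, or applying one transposition, changes $f$ by at most $L$. Then
\begin{equation}\label{e:mcd}
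\PP(|f-\EE f|\ge L\xi)\le2\exp(-c_0\xi^2/v),
\end{equation}
where $c_0>0$ is an absolute constant.

\subsection{Approximate solutions}

Fix $p\in G$. Let $\mathbf u=((g_t),(h_t),(k_t))$ be a triple of sequences in $G$, each of length $\ell$. Position $t$ is \emph{faulty} if $g_tph_t\ne k_t$. A \emph{rearrangement} permutes each of the three sequences separately. Let $F(\mathbf u)$ be the proportion of the $\ell!^3$ rearrangements which leave no faulty position, and put
\[
\mathcal B_p=\{\mathbf u\in G^{3\ell}:F(\mathbf u)\ge q^{-\ell-2}\}.
\]
The next proof uses concentration to amplify a very small probability, a device used by Frieze~\cite{Frieze}.

\begin{lemma}\label{l:block}
With overwhelming probability, a uniformly random element of $G^{3\ell}$ is within Hamming distance $\frac12q^{3/5}$ of $\mathcal B_p$.
\end{lemma}

\begin{proof}
Let $\PP$ be the uniform distribution. Define a second distribution $\PP^*$ as follows: choose the $g_t$ and $h_t$ independently and uniformly, put $k_t=g_tph_t$, and apply a uniformly random rearrangement. Then
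\begin{equation}\label{e:planted}
\PP^*(\mathbf u)=q^{-2\ell}F(\mathbf u)=q^\ell F(\mathbf u)\,\PP(\mathbf u).
\end{equation}
In particular $\PP^*(\mathcal B_p)\ge1-q^{-2}$.

Let $\Gamma(\mathbf u)$ be the $3$-partite hypergraph whose edges are the triples of positions $(t_1,t_2,t_3)$ with $g_{t_1}ph_{t_2}=k_{t_3}$. It has $\ell!^2F(\mathbf u)$ perfect matchings. In the construction of $\PP^*$, before the rearrangement, each triple other than those of the form $(t,t,t)$ is an edge with probability $1/q$. So the expected number of edges is at most $\ell(1+\ell^2/q)$. By Markov's inequality, with $\PP^*$-probability at least $1/(q+1)$ there are at most $\ell D$ edges, where
\[
D=\Bigl(1+\frac1q\Bigr)\Bigl(1+\frac{\ell^2}q\Bigr)=\frac{\ell^2}{q}\bigl(1+O(q^{-1/3})\bigr).
\]
Under $\PP^*$, each of the three sequences on its own is uniformly distributed. Hence the probability that one of them contains some element nine times is at most $3q(\ell/q)^9\le3q^{-2}$.

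Consequently there is a set $\mathcal B'\subseteq\mathcal B_p$, with $\PP^*(\mathcal B')\ge1/(2q)$, on which $\Gamma(\mathbf u)$ has at most $\ell D$ edges and any two vertices lie in at most eight common edges. Apply Lemma~\ref{l:entropy} with $\delta=8/D$, and use $\ell!\ge(\ell/e)^\ell$. This gives $F(\mathbf u)\le q^{-\ell}e^{O(\sqrt q)}$ on $\mathcal B'$. By \eqref{e:planted}, it follows that $\PP(\mathcal B_p)\ge e^{-O(\sqrt q)}$.

Let $f$ be the Hamming distance to $\mathcal B_p$, considered under $\PP$. As $\PP(f=0)\ge e^{-O(\sqrt q)}$, inequality \eqref{e:mcd} forces $\EE f=O((\ell\sqrt q)^{1/2})=O(q^{7/12})$. Since $7/12<3/5$, a second application of \eqref{e:mcd} proves the lemma.
\end{proof}

\subsection{Absorbing triples}

The \emph{distance} between two triples of subsets of $G$ is the sum of the sizes of the three symmetric differences. Call a triple \emph{$r$-absorbing} if the following holds for every triple $(X,Y,Z)$ within distance $r$ of it: if
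\[
|X|=|Y|=|Z|\qquad\text{and}\qquad\sum_{g\in X}\bar g+\sum_{h\in Y}\bar h=\sum_{k\in Z}\bar k,
\]
then there is a bijection $\psi\colon X\to Y$ such that $g\mapsto g\cdot g\psi$ is a bijection from $X$ to $Z$.

\begin{quotedtheorem}[M\"uyesser and Pokrovskiy {\cite[Theorem~1.1]{MP}}]
Let $\zeta\ge q^{-1/10^{105}}$. Form three subsets of a group of order $q$ by placing each element in each subset independently with probability $\zeta$. With probability tending to $1$ as $q\to\infty$, the resulting triple is $r$-absorbing for $r=q(\zeta/\log q)^{10^{30}}$.
\end{quotedtheorem}

\begin{lemma}\label{l:absorb}
With overwhelming probability, three independent uniformly random $a$-subsets of $G$ form a $q^{0.98}$-absorbing triple.
\end{lemma}

\begin{proof}
Take $\zeta=a/q$ in the theorem, so that $r\ge q^{0.99}$. Adding or deleting random elements turns its three sets into independent uniformly random $a$-sets. With probability tending to $1$, at most $q^{2/3}$ changes are needed.

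Let $f$ be the distance from the triple of $a$-sets to the nearest $q^{0.99}$-absorbing triple. We have shown that $\PP(f\le q^{2/3})\ge1/2$. By \eqref{e:mcd}, we get $\EE f\le2q^{2/3}$, and then $f\le3q^{2/3}$ with overwhelming probability. The triangle inequality completes the proof.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{p:large}
If $N$ is sufficiently large, $q>N^{1/20}$ and $w$ is admissible, then
\[
\rho(w)\ge\exp\bigl(-N-O(Nq^{-\epsilon}\log N)\bigr).
\]
\end{prop}

\begin{proof}
Let $\Omega$ be the set of triples $(x,y,z)$, where $x$ is a left labelling, $y$ is a right labelling, and $t\mapsto z_t$ is any bijection from $\T$ to $J$. In this proof $k_t$ denotes the group coordinate of $z_t$. A token is \emph{faulty} if $g_tp_th_t\ne k_t$. Let $\sigma$ be the proportion of triples in $\Omega$ with no faulty token. Then $\sigma=\beta(w)(mn)!^q/N!$, so the first bound in Proposition~\ref{p:detach} gives
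\[
\rho(w)\ge\sigma\,N!/(mn)^N\ge\sigma\,(q/e)^N.
\]
It is therefore enough to prove that
\begin{equation}\label{e:goal}
\sigma\ge q^{-N}\exp(-O(Nq^{-\epsilon}\log N)).
\end{equation}
Put $f=\lceil q^{0.95}\rceil$ and $r=mn(4a+f)$, so that $r=O(Nq^{-\epsilon})$.

\smallskip
\emph{Step 1: reserves and blocks.}
Among the tokens of type $(\lambda,j)$, fix $\lfloor4w_{\lambda j}/q\rfloor$ disjoint sets of size $a$, called \emph{reserves}. Divide the remaining tokens of this type into \emph{blocks} of size $\ell$, with fewer than $\ell$ left over. The number of reserves lies between $3m$ and $4m$ in each $\T_\lambda$, between $3n$ and $4n$ in each $\T^j$, and between $3mn$ and $4mn$ in all.

To each reserve of type $(\lambda,j)$ assign three $\gh$-classes: one in $L_\lambda$ for $x$, one in $R_j$ for $y$, and one in $J$ for $z$. We can do this so that, for each of $x,y,z$, no class is assigned more than four times. Let $\Omega'$ consist of the triples in $\Omega$ which map every reserve into its assigned classes. As $4a\le q$, this set is non-empty. Membership depends only on the labels of at most $r$ tokens, so
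\begin{equation}\label{e:omega}
|\Omega'|\ge N^{-3r}|\Omega|.
\end{equation}
For a reserve $B$, let $X_B$, $Y_B$ and $Z_B$ be the sets of values of $g_t$, $h_t$ and $k_t$ on $B$. Let $p_B$ be the common value of $p_t$ on $B$.

\smallskip
\emph{Step 2: typical properties.}
We claim that, with probability at least $1/2$, a uniformly random member of $\Omega'$ satisfies all of the following.
\begin{itemize}\itemsep0pt
\item[(i)] For each reserve $B$, the triple $(X_Bp_B,Y_B,Z_B)$ is $q^{0.98}$-absorbing.
\item[(ii)] For all reserves $B_1,B_2,B_3$ and all $p\in G$, at least $q^{1.99}$ pairs $(g,h)\in X_{B_1}\times Y_{B_2}$ satisfy $gph\in Z_{B_3}$.
\item[(iii)] For all distinct reserves $B,B'$ and all $u\in G\setminus\{1\}$, at least $q^{0.99}$ elements $k\in Z_B\setminus Z_{B'}$ satisfy $ku\in Z_{B'}\setminus Z_B$.
\item[(iv)] For each block, with sandwich entry $p$, the $3\ell$ group coordinates of its labels are within Hamming distance $q^{3/5}$ of $\mathcal B_p$.
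\end{itemize}
Since $N<q^{20}$, the number of conditions is polynomial in $q$. So it suffices to show that each holds with overwhelming probability.

The uniform distribution on $\Omega'$ is invariant under permutations of the labels within $\gh$-classes, applied independently to each class and to each of $x,y,z$. Hence $X_{B_1}$, $Y_{B_2}$ and $Z_{B_3}$ are independent uniformly random $a$-sets, and (i) follows from Lemma~\ref{l:absorb}. The count in (ii) has mean $a^3/q\ge q^{2-3\epsilon}$, and a transposition changes it by at most $q$. In (iii), the sets $Z_B$ and $Z_{B'}$ are either independent or a uniformly random disjoint pair. In both cases the count has mean $(1+o(1))a^2/q$, and a transposition changes it by at most $4$. Thus (ii) and (iii) follow from \eqref{e:mcd}.

For (iv), condition on the $\gh$-class of every label. The group coordinates in a block can then be generated one at a time, as follows. Draw a uniform element of $G$. If the resulting label has already been used in this block by the same labelling, draw again uniformly from the unused values. Each second draw has conditional probability at most $\ell/q$. So, with overwhelming probability, the result differs from a uniform element of $G^{3\ell}$ in at most $\sqrt q$ places. Lemma~\ref{l:block} now gives (iv), and the claim follows.

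\smallskip
\emph{Step 3: many triples have few faults.}
Call a member of $\Omega'$ \emph{promising} if it satisfies (i)--(iii) and each block has at most $q^{3/5}$ faulty tokens. Take a uniformly random member of $\Omega'$, and apply independent random rearrangements to the labels in the blocks. This preserves the distribution and does not affect (i)--(iii). If (iv) held beforehand, each block now has at most $q^{3/5}$ faulty tokens with probability at least $q^{-\ell-2}$. There are at most $N/\ell$ blocks. Hence the number of promising triples is at least
\begin{equation}\label{e:promising}
\tfrac12\,q^{-N-2N/\ell}\,|\Omega'|.
\end{equation}

A promising triple has at most $w_{\lambda j}q^{3/5}/\ell+\ell$ faulty tokens of type $(\lambda,j)$ outside the reserves. Since $q^{8/5}/\ell+\ell\le f$, there are at most $mf$ such tokens in each $\T_\lambda$, at most $nf$ in each $\T^j$, and at most $mnf$ in all.

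\smallskip
\emph{Step 4: correcting the faults outside the reserves.}
Fix a promising triple. We modify it inside $\Omega$, writing $X_B,Y_B,Z_B$ for the current sets and keeping them of size $a$. Treat the faulty tokens $t$ outside the reserves in turn.

Choose a reserve $B_1\subseteq\T_{\lambda_t}$ such that $g_t\notin X_{B_1}$ and $X_{B_1}$ has so far been altered fewer than $f$ times. The first condition excludes at most $m$ reserves, because only $m$ elements of $L_{\lambda_t}$ have group coordinate $g_t$. The second excludes at most $m$, by Step~3. There are at least $3m$ reserves in $\T_{\lambda_t}$, so $B_1$ exists. In the same way choose $B_2\subseteq\T^{j_t}$ with $h_t\notin Y_{B_2}$, and $B_3$ with $k_t\notin Z_{B_3}$, where $Y_{B_2}$ and $Z_{B_3}$ have been altered fewer than $f$ times.

Earlier alterations have destroyed at most $3fq<q^{1.99}$ of the solutions counted in (ii). So there are $g\in X_{B_1}$, $h\in Y_{B_2}$ and $k\in Z_{B_3}$ with $gp_th=k$. Exchange $x_t$ with the $x$-label in $B_1$ whose group coordinate is $g$. Exchange $y_t$ and $z_t$ with the corresponding labels in $B_2$ and $B_3$. The triple stays in $\Omega$, the three sets keep their size, and $t$ is no longer faulty. No other token outside the reserves is affected.

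\smallskip
\emph{Step 5: correcting the reserves.}
For each reserve put
\[
e_B=\sum_{t\in B}(\bar g_t+\bar p_t+\bar h_t-\bar k_t)\in G\ab .
\]
The same sum over all tokens is zero, by \eqref{e:admissible} and \eqref{e:sum}. Tokens outside the reserves now contribute nothing, so $\sum_Be_B=0$.

List the reserves in any order, and treat all but the last in turn. If $e_B\ne0$, let $B'$ be the next reserve and choose $u\in G$ with $\bar u=e_B$. No set is ever altered more than $f+2$ times, so at most $8(f+2)<q^{0.99}$ of the elements counted in (iii) have been lost. Thus some $k\in Z_B\setminus Z_{B'}$ has $ku\in Z_{B'}\setminus Z_B$. Exchanging the corresponding two $z$-labels makes $e_B=0$. At the end, the last reserve also has $e_B=0$, because the total is zero.

Each triple $(X_Bp_B,Y_B,Z_B)$ is within distance $6(f+2)\le q^{0.98}$ of its original value. By (i), the labels inside each reserve can be rearranged so that none of its tokens is faulty.

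\smallskip
We have turned every promising triple into a triple without faults, changing the labels of at most $r$ tokens. Each resulting triple arises from at most $N^{4r}$ promising ones. With \eqref{e:omega} and \eqref{e:promising}, this gives $\sigma\ge\frac12q^{-N-2N/\ell}N^{-7r}$, which implies \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:profile}]
Admissibility is necessary by Lemma~\ref{l:necessary}. The upper bound is Proposition~\ref{p:upper}, and the lower bound for $q\le N^{1/20}$ is Proposition~\ref{p:small}. If $q>N^{1/20}$, then $m\le N^{19/20}$, and so
\[
(s!/s^s)^m=\exp(-N+O(N^{19/20}\log N)).
\]
The lower bound then follows from Proposition~\ref{p:large}. We may take $c=\epsilon/21$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:product}, it suffices to treat one principal factor $J^0$. If $|J|\ge N_0$, sum Theorem~\ref{t:profile} over all profiles. If $|J|<N_0$, then $\cm(J^0)$ and $A(J^0)$ vanish together by Theorem~\ref{t:existence}. When they do not vanish, both lie between $1$ and $N_0!$, and the estimate holds after enlarging the implied constant.
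\end{proof}

\section{Full transformation and linear monoids}\label{s:monoids}

We first evaluate the main term for a general Rees $0$-matrix semigroup. Let $\Pi$ be the set of probability distributions on $\Lambda\times I$ which have uniform marginals and vanish wherever $P$ does. If $w$ is a profile, then $w/N\in\Pi$. When $\Pi$ is non-empty, let $\eta$ be the maximum over $\Pi$ of the entropy $H(\pi)=-\sum\pi_{\lambda j}\log\pi_{\lambda j}$.

\begin{theorem}\label{t:entropy}
Suppose that $S=\mathcal M^0(G,I,\Lambda,P)$ has a complete mapping, and put $M=\max(m,n)\,|G'|$. Then
\[
\frac{\log\cm(S)}N=\eta+\log q-1+\frac1s\log\frac{s!}{s^s}+O\Bigl(N^{-c}+\frac{\log(2M)}M\Bigr).
\]
\end{theorem}

\begin{proof}
As before, assume $m\ge n$. Let $\pi$ attain $\eta$, and let $w$ be a profile. The support of $w$ lies in that of $\pi$, since otherwise $H$ would have derivative $+\infty$ at $\pi$ in the direction $w/N-\pi$. We can therefore move a little both ways in this direction without leaving $\Pi$, so the derivative is zero. This says that
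\begin{equation}\label{e:flat}
\prod_{\lambda,j}\pi_{\lambda j}^{w_{\lambda j}}=e^{-N\eta}.
\end{equation}

Let $A^*$ be the sum of $A(w)$ over all profiles, admissible or not. The $J\times J$ matrix with entry $\pi_{\lambda j}/q$ throughout $L_\lambda\times R_j$ is doubly stochastic. By \eqref{e:flat} its permanent is $A^*(qe^\eta)^{-N}$, so $A^*\ge(qe^{\eta-1})^N$.

In the other direction, let each element of each $R_j$ independently choose an index $\lambda$ with probability $m\pi_{\lambda j}$. A permutation $\alpha$ counted by $A^*$ determines such a choice, namely the $\mathcal L$-class of the preimage of each element. This choice has probability $(me^{-\eta})^N$, and it arises from $(mq)!^n$ permutations. Hence $A^*\le(mq)!^n(e^\eta/m)^N$. As $n\le\sqrt N$, the two bounds give
\begin{equation}\label{e:astar}
\log A^*=N(\eta+\log q-1)+O(\sqrt N\log(2N)).
\end{equation}

Next we compare $A(S)$ with $A^*$. Fix an admissible profile $w^*$, and let $w$ be any profile. The matrix $w^*-w$ has zero row and column sums. It is therefore a sum of alternating $\pm1$ cycles, each of length at most $2n$, whose signs agree with those of $w^*-w$. Take a smallest subfamily of these cycles on which the values of $\phi$ add up to $\phi(w^*)-\phi(w)$. Its partial sums are distinct, so it has fewer than $|G\ab|$ members. Adding these members to $w$ gives an admissible profile $w'$ with
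\[
\sum_{\lambda,j}|w'_{\lambda j}-w_{\lambda j}|\le2n|G\ab|=2N/M .
\]
So any permutation with profile $w$ acquires an admissible profile after a change in at most $N/M$ places. It follows that $A^*\le N^{2N/M}A(S)$. If $m\ge N^{1/4}$, then $\log N\le4\log M$, and the theorem follows from \eqref{e:astar} and Theorem~\ref{t:main}.

If $m<N^{1/4}$, there are $\exp(O(\sqrt N\log N))$ profiles, and Stirling's formula gives
\[
\log A(w)=N(H(w/N)+\log q-1)+O(\sqrt N\log N)
\]
for each of them. Choose $w$ to maximize $A(w)$. The distributions $w/N$ and $w'/N$ are supported on at most $M^2$ points, and their $\ell^1$-distance is at most $2/M$. Their entropies therefore differ by $O(\log(2M)/M)$. Since $A(w')\le A(S)\le A^*$, the theorem follows in this case too.
\end{proof}

The last error term cannot be removed: the entries of $P$, and not only their positions, can affect the exponential rate.

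\begin{example}
Let $m=n=3$ and let $G$ be cyclic of even order $q$. Let $p_{33}$ generate $G$, and let the other eight entries be the identity. A profile is admissible exactly when $w_{33}\equiv q/2\pmod q$, and such profiles exist. For all of them, $|w_{33}/N-1/9|\ge1/18$. So $H(w/N)$ stays bounded away from $\eta=\log9$ as $q\to\infty$.
\end{example}

Let $T_d$ be the full transformation monoid of degree $d$. For an element $f$ of a semigroup, let $D(f)$ count the elements $x$ in the $\gj$-class of $f$ for which $xf$ also lies in that class. If $f$ has rank $k$, then
\[
D(f)=k!\genfrac\{\}{0pt}{}{d}{k}\prod_{b\in\im f}|bf\inv|\quad\text{in }T_d,
\qquad
D(f)=r^{k(d-k)}\prod_{i=0}^{k-1}(r^d-r^i)\quad\text{in }\End(\mathbb F_r^d),
\]
where the braces denote a Stirling number of the second kind.

\begin{cor}\label{c:monoids}
Let $S$ be $T_d$, or $\End(\mathbb F_r^d)$ with $d\ge2$. As $|S|\to\infty$,
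\[
\cm(S)=e^{-(2+o(1))|S|}\prod_{f\in S}D(f).
\]
\end{cor}

\begin{proof}
For large $|S|$, complete mappings exist by \cite[Sections~8 and~9]{ABCHK}. Consider a principal factor, and let $d_j$ be the number of non-zero entries in column $j$ of $P$. Put $\pi_{\lambda j}=1/(md_j)$ at the non-zero positions; a multiple of this matrix is used for ranks $2$ and $3$ in \cite[Section~9]{ABCHK}. The group of units preserves the set of non-zero positions and is transitive on the images of a given rank. Hence $\pi\in\Pi$. It has maximum entropy, since it is uniform on the support of each column.

For $f\in R_j$ we have $D(f)=mqd_j$, and so $(qe^\eta)^N=\prod_{f\in J}D(f)$. Theorem~\ref{t:entropy} now gives
\[
\log\cm(J^0)=\sum_{f\in J}\log D(f)-2N+O\Bigl(N^{1-c}+\frac{N\log(2s)}s+\frac{N\log(2M)}M\Bigr).
\]
The error is always $O(N)$. In $T_d$, all but $o(|S|)$ elements have rank $k\ge\sqrt d$, and then $s,M\ge k!/2$. In $\End(\mathbb F_r^d)$, we have $s,M\ge(r^d-1)/(r-1)$ for $0<k<d$. For $k=d$ and large $|S|$, we have $s,M\ge|\mathrm{SL}_d(r)|$. Summing over the $\gj$-classes gives the result.
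\end{proof}

\section{Resolutions into transversals}\label{s:resolution}

A \emph{resolution} of a Cayley table is a partition of its cells into transversals. In a group, the translates of any transversal form a resolution. We now determine all finite semigroups which have one. Besides Hall's theorem, we use the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ}: any sequence of $2q-1$ elements of $\Z_q$ contains $q$ terms with sum zero.

\begin{theorem}\label{t:resolution}
The Cayley table of a finite semigroup $S$ has a resolution if and only if $S$ is simple and has a complete mapping.
\end{theorem}

\begin{proof}
If there is a resolution, every cell $(x,y)$ lies in a transversal. By Lemma~\ref{l:product}, any two elements are then $\gj$-related, so $S$ is simple.

Conversely, let $S=\mathcal M(G,I,\Lambda,P)$ have a complete mapping, where the first row and column of $P$ consist of identity elements.

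\smallskip
\emph{Reduction to cyclic $2$-groups.}
Let $K\unlhd G$ have a complete mapping. Each cell of the quotient semigroup over $G/K$ lifts to a subtable of $S$. The identity
\[
(gk_1)\,p\,(p\inv k_2p\,h)=g\,k_1k_2\,ph\qquad(k_1,k_2\in K)
\]
shows that this subtable is a relabelled table of $K$. It therefore splits into $|K|$ transversals. The subtables over one transversal of the quotient partition the rows, columns and symbols of $S$. Hence a resolution of the quotient lifts to a resolution of $S$.

Take $K=G$ if $G$ has a complete mapping. Otherwise take $K$ of odd order with $G/K$ a cyclic $2$-group. We may thus assume that $G=\Z_q$, written additively, with $q$ a power of $2$. If $q>1$ and $mn$ is odd, the original matrix has an entry of even order \cite[Theorem~5.1]{ABCHK}. In that case the new matrix $P$ has a non-identity entry.

\smallskip
\emph{Reduction to a colouring problem.}
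Consider the array with rows $(\lambda,g)$, columns $(j,h)$ and entries $g+p_{\lambda j}+h$. It consists of $mn$ subsquares of order $q$, indexed by $(\lambda,j)$. It suffices to colour its cells with the elements of $\Z_q$ so that each colour occurs $m$ times in each row, $n$ times in each column, and $mn$ times on each symbol.

Indeed, the cells of one colour can then serve as tokens, and they carry the group coordinates of a balanced pair. Proposition~\ref{p:detach} supplies indices $i_t,\mu_t$ giving a transversal of $S$. Identify $I$ with $\Z_m$ and $\Lambda$ with $\Z_n$. Adding one constant to every $i_t$ and another to every $\mu_t$ gives $mn$ transversals. These partition the cells $((i,g,\lambda),(j,h,\mu))$ for which the cell $((\lambda,g),(j,h))$ has the chosen colour.

Let $Z$ be a multiset of $q$ elements of $\Z_q$ with sum zero, and consider a subsquare with sandwich entry $p$. Hall's theorem, applied to $Z-p$, gives a permutation $\psi$ of $\Z_q$ such that the elements $h\psi+p+h$ form the multiset $Z$. Give the cell $(h\psi+\kappa,h)$ colour $\kappa$. Then colour $\kappa$ occurs once in each row and column of the subsquare, and its symbols form $Z+\kappa$.

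By the Erd\H{o}s--Ginzburg--Ziv theorem, a multiset of $bq$ elements with sum zero splits into $b$ multisets of size $q$ with sum zero. So we have the following.
\begin{itemize}
\item[$(*)$] Let $Z$ be a multiset of $bq$ elements with sum zero. Any $b$ subsquares can be coloured so that each colour $\kappa$ occurs once in each row and column of each of them, and has symbol multiset $Z+\kappa$ overall.
\end{itemize}
Let $U$ be the multiset containing each element of $\Z_q$ exactly $mn$ times. If $q=1$ or $mn$ is even, then $U$ has sum zero, and $(*)$ finishes the proof.

\smallskip
\emph{The odd case.}
Suppose that $q>1$ and $mn$ is odd, so that $U$ has sum $q/2$. As $P$ has a non-identity entry, $m,n\ge3$. We may assume that $p_{11}=p_{12}=p_{21}=0$ and $p_{22}=d$ with $0<d<q$. Define $V,W\subseteq\Z_q$ and $u\in\Z_q$ as follows.
\begin{itemize}\itemsep0pt
\item If $d$ is odd, let $V=\{0,1,\dots,q/2-1\}$, $u=1$ and $W=2\Z_q$.
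\item If $d$ is even, of order $2r$ in $\Z_q$, let $V=\{0,d/2,\dots,(r-1)d/2\}$, $u=q/2$ and $W=\{0,1,\dots,q/2-1\}$.
\end{itemize}
In both cases $\Z_q$ is the disjoint union of $W$ and $W+u$. In the notation of Section~\ref{s:small}, put
\[
\Delta=\sum_{h\in V}\bigl([2h]-[2h+d]\bigr).
\]
In the first case $\Delta=\sum_k(-1)^k[k]$, and in the second $\Delta=[0]-[q/2]$. So the coefficients of $\Delta$ lie in $\{0,\pm1\}$, its elements have signed sum $q/2$, and its translate by $u$ is $-\Delta$.

Give the cell $(g,h)$ colour $g-h$ in the subsquares $(1,1)$ and $(2,2)$, and colour $g-h+u$ in the subsquares $(1,2)$ and $(2,1)$. The symbols of colour $\kappa$ form the translate by $\kappa$ of
\[
F_0=\sum_{h\in\Z_q}\bigl([2h]+[2h+d]+2[2h-u]\bigr).
\]
This multiset has sum zero and multiplicities at most $8$.

Now, whenever $g-h\in W$ and $h\in V$, interchange the two colours on the four cells in position $(g,h)$. Each colour still occurs twice in each row and column of this $2q\times2q$ array. For $\kappa\in W$ and $h\in V$, colour $\kappa$ gives up the symbol $\kappa+2h+d$ to colour $\kappa+u$, and receives $\kappa+2h$ in return. Thus colour $\kappa$ changes by the translate of $\Delta$ by $\kappa$. Colour $\kappa+u$ changes by the negative of this, which is the translate of $\Delta$ by $\kappa+u$.

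So the symbols of every colour $\kappa$ now form the translate by $\kappa$ of $F=F_0+\Delta$. This multiset has sum $q/2$ and multiplicities at most $9\le mn$. Removing $F$ from $U$ leaves a multiset of $(mn-4)q$ elements with sum zero. Apply $(*)$ to it and to the remaining $mn-4$ subsquares.
\end{proof}

Together with \cite[Theorem~5.1]{ABCHK}, this gives an explicit list.

\begin{cor}
The finite semigroups whose tables have a resolution are the Rees matrix semigroups $\mathcal M(G,I,\Lambda,P)$, with $P$ normalized, such that the Sylow $2$-subgroups of $G$ are trivial or non-cyclic, or $|I||\Lambda|$ is even, or some entry of $P$ has even order.\qed
\end{cor}

\section{Problems}\label{s:problems}

Every admissible profile is realized when $N\ge N_0$, and also when $G$ is abelian. This leaves finitely many semigroups.

\begin{problem}
Is every admissible profile of every finite Rees $0$-matrix semigroup the profile of a complete mapping?
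\end{problem}

For $q\le N^{1/20}$, our proof of Theorem~\ref{t:profile} gives $c=1/12$. For larger groups, the value of $c$ is limited by the constants in~\cite{MP}.

\begin{problem}
Does Theorem~\ref{t:main} hold for every $c<1/2$? For fixed $m$ and $n$, can $\cm(S)$ be found within a factor $1+o(1)$ as $|G|\to\infty$, as in~\cite{EMM}?
\end{problem}

Theorem~\ref{t:resolution} describes the semigroups with $|S|$ disjoint transversals.

\begin{problem}
Find the largest number of pairwise disjoint transversals in the Cayley table of an arbitrary finite regular semigroup.
\end{problem}

\end{document}
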